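\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\title{Sharp entropy bounds for a lattice model of fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the symmetric zero-range process with unit rate on the $d$-dimensional
torus of side $n$, with order $N$ particles per site. Hern\'andez, Jara and
Valentim derived the fast diffusion equation $\partial_tu=-\Delta(1/u)$ from this
model for $d=1$, $N=n^\alpha$ with $0<\alpha<1$, and short times, by proving that
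the entropy relative to local equilibrium is $o(n)$. For smooth positive profiles
we bound this entropy by a constant times the sum of its initial value and
$r_d(n)$, where $r_d(n)$ equals $1$ for $d\le3$, $\log n$ for $d=4$ and $n^{d-4}$
for $d\ge5$. The bound holds for every initial law, uniformly in $N\ge1$ and in
time. The order $r_d(n)$ is optimal in every dimension, for any choice of product
reference measure. The hydrodynamic limit follows for every $\alpha>0$ and every
nonnegative integrable profile.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the microscopic derivation of the Cauchy problem
\begin{equation}\label{fde}
\partial_tu=-\Delta(1/u),\qquad u(0,\cdot)=u_0,
\end{equation}
on the torus $\bb T^d$. It is the case $m=-1$ of the equation
$\partial_tu=\nabla\cdot(u^{m-1}\nabla u)$, known as the fast diffusion equation
when $m<1$. For positive exponents, particle models have been constructed by
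Gon\c calves, Nahum and Simon \cite{GNS}, using exclusion processes, and by Gess
and Heydecker \cite{GH}, using rescaled zero-range processes with $m\ge1$.

Hern\'andez, Jara and Valentim \cite{HJV} proposed the following model for
\eqref{fde}. Each occupied site of a discrete torus of side $n$ sends a particle
to each neighbor at rate one. There are order $N=n^\alpha$ particles per site, and
time is accelerated by $n^2N^2$. Write $S(t)$ for the semigroup and $\nu_t^n$ for
the product of geometric laws whose means follow the spatially discretized
equation. Their main theorem states that, in dimension one,
\[
H(\mu^n|\nu^n_0)=o(n)\quad\Longrightarrow\quad H(\mu^nS(t)|\nu^n_t)=o(n).
\]
It assumes that $0<\alpha<1$, that $t$ is small, that $u_0$ is positive and of
class $C^2$, and that $\mu^n$ lies stochastically between two invariant measures.
The condition $\alpha<1$ enters through a one-block estimate based on the spectral
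gap, and the authors expected it to be unnecessary.

We remove the restrictions on $\alpha$, on the time, on the dimension and on the
smoothness of $u_0$, as well as the stochastic bounds (Theorem \ref{t:rough}).
This is a consequence of our main result, Theorem \ref{t:main}: for smooth
positive $u_0$ and every initial law $\mu$,
\begin{equation}\label{main}
\sup_{t\ge0}H(\mu S(t)|\nu^n_t)\le C\big\{H(\mu|\nu^n_0)+r_d(n)\big\},
\qquad
r_d(n)=\begin{cases}1,&d\le3,\\ \log n,&d=4,\\ n^{d-4},&d\ge5,\end{cases}
\end{equation}
with $C$ independent of $n$ and $N$. Theorem \ref{t:lower} gives a matching lower
bound in every dimension.

Quantitative forms of Yau's relative entropy method \cite{Yau,KL} are known for
other models, at densities of order one. Jara and Menezes \cite{JM} obtained
bounds of order $1$, $\log n$ and $n^{d-2}$, in dimensions $1$, $2$ and $d\ge3$
respectively, for a weakly asymmetric exclusion process. For gradient exclusion
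processes with nonlinear diffusion, Landim and Sethuraman \cite{LS} obtained the
orders $n^{1/3+b}$ with $b<1/6$, $n^{4/5}$ and $o(n^{3/2})$ for $d=1,2,3$.
Marahrens, Menegaki and Mouhot \cite{MMM} treated zero-range processes with
linearly growing rates, with errors $n^{5/6+\delta}$ for $d=1$ and
$n^2(\log n)^{-1/8+\delta}$ for $d=2$. For $d\ge2$ all these orders exceed
$r_d(n)$.

Our proof uses no block estimate, and no spectral gap or logarithmic Sobolev
inequality for the particle system. It has three ingredients. First, laws with a
Lipschitz log-density are preserved by the dynamics. This comes from the basic
coupling \cite{And}, which is also the source of the stability estimates in
\cite{MMM}. Second, it suffices to prove \eqref{main} for such laws. We show this
by an alternating maximization, in the spirit of the algorithm of Arimoto and
Blahut \cite{Ari,Bla}. Third, we subtract from the entropy the expectation of a
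quadratic form built from the lattice Green function. The terms of order $n^{d-2}$
in the entropy production then cancel. Quadratic corrections were used in the
relative entropy method by Bodineau and Dagallier \cite{BD} for the
one-dimensional exclusion process, and quadratic functionals of $H^{-1}$ type
appear in the work of Chang and Yau \cite{CY}.

Section \ref{s:res} contains the definitions and the results. In Section
\ref{s:ent} we prove \eqref{main} from several lemmas, whose proofs occupy
Sections \ref{s:att}, \ref{s:conc} and \ref{s:disc}. Rough profiles are treated
at the end of Section \ref{s:att}, and the lower bound in Section \ref{s:low}.

\section{Notation and results}\label{s:res}

\subsection{The model}
Fix $d\ge1$. Let $n\ge3$ be an integer and $N\ge1$ a real number. Put
$\bb T^d_n=(\bb Z/n\bb Z)^d$ and $\Omega_n=\{0,1,2,\dots\}^{\bb T_n^d}$, and let
$\delta_x$ be the configuration with a single particle, located at $x$. The
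process has generator
\[
\mc L\Phi(\eta)=n^2N^2\sum_{x\sim y}\mathbf 1(\eta_x>0)
\{\Phi(\eta-\delta_x+\delta_y)-\Phi(\eta)\}
\]
and semigroup $S(t)$. Throughout, $\sum_{x\sim y}$ runs over \emph{ordered} pairs
of neighbors. The model of \cite{HJV} is the case $d=1$, $N=n^\alpha$. We write
\[
\xi_x=\eta_x/N,\qquad D_x\Phi(\eta)=N\{\Phi(\eta+\delta_x)-\Phi(\eta)\}.
\]

For functions on $\bb T_n^d$, $\ip\cdot\cdot$ and $|\cdot|$ denote the
unnormalized Euclidean product and norm, $\bar h=n^{-d}\sum_xh_x$ and
$h^\circ=h-\bar h$. Products of functions are pointwise, and a function is
identified with the corresponding diagonal matrix. We set
$(\nabla_{n,i}h)_x=n(h_{x+e_i}-h_x)$ and
$(\Delta_nh)_x=n^2\sum_{y:y\sim x}(h_y-h_x)$, so that
$|\nabla_nh|^2=-\ip h{\Delta_nh}$. The operator and Hilbert--Schmidt norms of a
matrix are $\|B\|$ and $\|B\|_\HS$. Continuous functions on $\bb T^d$ are
evaluated at $x/n$, and functions on $\bb T_n^d$ are regarded as step functions on
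$\bb T^d$.

\subsection{Product measures}
For $h:\bb T_n^d\to[0,\infty)$ let
\[
\nu_h(\eta)=\prod_x\frac1{1+Nh_x}\Big(\frac{Nh_x}{1+Nh_x}\Big)^{\eta_x}.
\]
Under $\nu_h$ the variable $\xi_x$ has mean $h_x$ and variance $h_x(h_x+1/N)$.
The relative entropy is $H(\mu|\nu)=\int\log(\mu/\nu)\,d\mu$. We use its standard
properties \cite[Appendix 1]{KL}, in particular the entropy inequality
$\int\Phi\,d\mu\le H(\mu|\nu)+\log\int e^\Phi d\nu$, which is an equality when
$\mu$ is proportional to $e^\Phi\nu$.

\subsection{The discrete approximations}
Let $\phi_N(u)=N^2u/(1+Nu)=N-(u+1/N)^{-1}$. Given $u_0^n:\bb T_n^d\to[0,\infty)$,
we define the reference measures as in \cite{HJV}:
\begin{equation}\label{ode}
\tfrac d{dt}u^n_t=\Delta_n\phi_N(u_t^n),\qquad \nu_t^n=\nu_{u_t^n}.
\end{equation}
Since $\phi_N$ is increasing and Lipschitz on $[0,\infty)$, the system
\eqref{ode} is globally well posed, obeys the maximum principle and contracts
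$\ell^1$ distances.

Equation \eqref{fde} has a global classical solution for smooth positive data,
and these solutions contract $L^1$ distances. The solution map therefore has a
unique continuous extension to nonnegative $u_0\in L^1(\bb T^d)$. This is what we
mean by the solution $u(t)$ of \eqref{fde} for such data.

\subsection{The hydrodynamic limit}
Fix $\epsilon\in(0,1]$ and recall $r_d(n)$ from \eqref{main}.

\begin{theorem}\label{t:main}
Let $u_0\in C^5(\bb T^d)$ take values in $[\epsilon,1/\epsilon]$, and let
$u_0^n(x)=u_0(x/n)$. There is a constant $C$, depending only on $d$, $\epsilon$
and $\|u_0\|_{C^5}$, such that
\[
\sup_{t\ge0}H(\mu S(t)|\nu^n_t)\le C\big\{H(\mu|\nu^n_0)+r_d(n)\big\}
\]
for all $n\ge3$, all $N\ge1$ and all probability measures $\mu$ on $\Omega_n$.
\end{theorem}

No product measure gives a better order of approximation.

\begin{theorem}\label{t:lower}
In the setting of Theorem \ref{t:main}, suppose that $u_0$ is not constant and
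that $N=N_n\to\infty$. Let $I_n(t)$ be the infimum of $H(\nu_0^nS(t)|\pi)$ over
all product probability measures $\pi$ on $\Omega_n$. Then, for every $T>0$,
\[
\liminf_{n\to\infty}\frac1{r_d(n)}\int_0^TI_n(t)\,dt>0 .
\]
\end{theorem}

The next statement contains the main theorem of \cite{HJV}.

\begin{theorem}\label{t:rough}
Let $N=N_n\ge1$ be any sequence. Let $u_0^n$ take values in
$[\epsilon,1/\epsilon]$ and converge in $L^1(\bb T^d)$. If
$H(\mu^n|\nu_0^n)=o(n^d)$, then $\sup_{t\ge0}H(\mu^nS(t)|\nu_t^n)=o(n^d)$.
\end{theorem}

In the law of large numbers the profile may vanish or be unbounded.

\begin{corollary}\label{c:lln}
Let $N_n\to\infty$ and let $u_0^n\ge0$ converge to $u_0$ in $L^1(\bb T^d)$.
Assume either the hypotheses of Theorem \ref{t:rough}, or that $\mu^n=\nu_0^n$.
Then, for every continuous $F:\bb T^d\to\bb R$,
\[
\lim_{n\to\infty}\sup_{t\ge0}\int\Big|\frac1{n^d}\sum_xF(x/n)\,\xi_x
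-\int_{\bb T^d}Fu(t)\Big|\,d(\mu^nS(t))=0 .
\]
\end{corollary}

\section{The relative entropy method}\label{s:ent}

Here we prove Theorem \ref{t:main}. The lemmas stated along the way are proved in
the next three sections. We write $r=r_d(n)$ and note that
$r\ge\max(1,n^{d-4})$. Positive constants $c,C$ may change from line to line.
Unless we say otherwise, they depend only on $d$, $\epsilon$ and $\|u_0\|_{C^5}$.

\subsection{Regular measures}
For real $a\le b$, let $\mc M(a,b)$ be the set of strictly positive probability
measures $\mu$ such that $a\le-D_x\log\mu\le b$ for all $x$. If $h$ takes values
in $[\epsilon,1/\epsilon]$, then $\nu_h\in\mc M(\epsilon/2,1/\epsilon)$. We call
$\mu$ \emph{regular} if $\mu\in\mc M(\epsilon/4,2/\epsilon)$.

\begin{lemma}\label{l:max}
If $|D_x\Phi|\le L$ for all $x$, then $|D_xS(t)\Phi|\le L$ for all $x$. If
$\mu\in\mc M(a,b)$, then $\mu S(t)\in\mc M(a,b)$.
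\end{lemma}

\begin{lemma}\label{l:red}
Let $\nu,\nu'\in\mc M(\epsilon/2,1/\epsilon)$, $t\ge0$, $A\ge8/\epsilon^2$ and
$A'\ge0$. If $H(\mu S(t)|\nu')\le AH(\mu|\nu)+A'$ for every regular $\mu$, then
the same inequality holds for every probability measure $\mu$.
\end{lemma}

The following two lemmas let us replace $u^n_t$ by a smooth profile.

\begin{lemma}\label{l:conc}
Let $h,h'$ take values in $[\epsilon,1/\epsilon]$. There are $s_0,C>0$ depending
only on $\epsilon$ such that, whenever $|D_x\Phi|\le L_x\le1/\epsilon$ and
$0<s\le s_0$, every $\mu$ satisfies
\begin{align}
\int\Phi\,d\mu&\le\int\Phi\,d\nu_h+s^{-1}H(\mu|\nu_h)+Cs\sum_xL_x^2,\label{conc}\\
H(\mu|\nu_{h'})&\le C\big\{H(\mu|\nu_h)+|h-h'|^2\big\}.\label{tri}
\end{align}
\end{lemma}

Let $v$ solve $\partial_tv=\Delta\phi_N(v)$ on $\bb T^d$ with $v(0)=u_0$, and put
\[
p=\frac1{v+1/N},\quad \theta=vp=1-\frac pN,\quad \sigma^2=\frac vp,\quad
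\gamma=-\frac{\partial_tv}v,\quad \chi=\partial_tv+\Delta_np .
\]

\begin{lemma}\label{l:pde}
We have $\epsilon\le v\le1/\epsilon$ and $\|v(t)\|_{C^4}\le C$. Moreover, with
$\kappa=e^{-ct}$ for a suitable fixed $c>0$,
\begin{gather*}
\|\gamma\|_{C^2}+\|\partial_t\gamma\|_\infty+n^2\|\chi\|_\infty\le C\kappa,\\
\max_x|u^n_t(x)-v(t,x/n)|\le Cn^{-2},\qquad \|v(t)-u(t)\|_\infty\le C/N .
\end{gather*}
\end{lemma}

\subsection{Integration by parts}
Let $\mu$ be regular, so that $\mu S(t)$ is regular as well. We write $E$ for
expectation under $\mu S(t)$ and usually omit the time variable. Set
\begin{gather*}
f=\frac{\mu S(t)}{\nu_{v(t)}},\qquad H=E\log f,\qquad w=\xi-v,\qquad
\hat\xi=\xi+\frac1N=w+\frac1p,\\
U_x=D_x\log f,\qquad \rho_x=e^{U_x/N},\qquad Z_x=N(\rho_x-1),\qquad J=E|Z^\circ|^2 .
\end{gather*}
Regularity gives the pointwise bounds
\begin{equation}\label{bdd}
|U_x|+|Z_x|\le C,\qquad c\le\rho_x\le C .
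\end{equation}
For fixed $n$ and $N$ the jump rates are bounded and
$\mu S(t)(\eta)\le e^{-\epsilon\sum_x\xi_x/4}$. All the observables below have
polynomial growth, so we may rearrange sums and differentiate under $E$.

The change of variables $\eta\mapsto\eta+\delta_x$ gives
$E[\mathbf 1(\eta_x>0)\Phi]=\theta_xE[\rho_x\Phi(\cdot+\delta_x)]$. Since
$N\theta\rho=N-p+\theta Z$, it follows that
\begin{equation}\label{gen}
E\mc L\Phi=n^2N\sum_{x\sim y}\theta_xE[\rho_x(D_y\Phi-D_x\Phi)]
=E\ip{\theta Z-p}{\Delta_nD\Phi}.
\end{equation}
We apply the same change of variables to $\xi_xX$, where $X$ is any observable.
As $N(\xi_x-\theta_x\hat\xi_x)=p_xw_x$, we obtain
\begin{equation}\label{ibp}
E[Z_x\hat\xi_xX]=v_x^{-1}E[w_xX]-E[\rho_x\hat\xi_xD_xX].
\end{equation}

Error terms will be measured by the matrix norm
$\|B\|_*=\|B\|+r^{-1/2}\|B\|_\HS$. It satisfies
$\|B_1BB_2\|_*\le\|B_1\|\,\|B\|_*\|B_2\|$.

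\begin{lemma}\label{l:mom}
For every deterministic vector $a$ and matrix $B$, with $C$ depending only on
$\epsilon$:
\begin{enumerate}
\item[(a)] $|E\ip aw|\le C|a|\sqrt H$ and $E|Bw|^2\le C(\|B\|^2H+\|B\|_\HS^2)$;
\item[(b)] $E\big|\ip w{Bw}-\tr(B\sigma^2)\big|\le C(\|B\|H+\|B\|_\HS\sqrt{1+H})$;
\item[(c)] $\sum_xE(Bw)_x^4\le C\big(\max_x\sum_y|B_{xy}|\big)^2\|B\|^2H
+C\sum_x\big(\sum_yB_{xy}^2\big)^2$;
\item[(d)] $n^{d/2}|E\bar Z|\le C\sqrt{1+H+J}$;
\item[(e)] $|E\ip Z{Bw}|\le C\|B\|_*\sqrt{H+r}\,\sqrt{H+r+J}$.
\end{enumerate}
\end{lemma}

\subsection{The quadratic correction}
For $\lambda\ge1$ let $Q=\lambda-\Delta_n$ and $R=Q^{-1}$. The eigenvalues of $Q$
are $\lambda+4n^2\sum_i\sin^2(\pi k_i/n)$, $k\in\bb T_n^d$. Hence
\begin{equation}\label{R}
\|R\|=1/\lambda,\qquad c_\lambda r\le\|R\|_\HS^2\le Cr,\qquad n^dR_{00}^2\le Cr,
\end{equation}
with $C$ independent of $\lambda$. This is the origin of $r_d(n)$. For a
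symmetric matrix $B$ define
\[
\Psi_B=\tfrac12\ip w{Bw}-\tfrac12\sum_xB_{xx}(\sigma_x^2+w_x/N),
\]
so that $D\Psi_B=Bw$. By Lemma \ref{l:mom}(a,b),
\begin{equation}\label{psiB}
|E\Psi_B|\le C(\|B\|H+\|B\|_\HS\sqrt{1+H}).
\end{equation}
We shall use the two matrices
\[
K=\tfrac12(\gamma R+R\gamma),\qquad
\hat K=\tfrac54R\gamma+\tfrac14\gamma R-\tfrac12\theta R\gamma\theta^{-1}.
\]
Since $\|K\|\le C/\lambda$, we can fix $\lambda$, depending only on $d$,
$\epsilon$ and $\|u_0\|_{C^5}$, so that
\begin{equation}\label{psiK}
|E\Psi_K|\le\tfrac12H+C_1r .
\end{equation}
Finally, define the symmetric matrix $\mc A$ and the numbers $\tau,\tau_0$ by
\begin{gather*}
\ip h{\mc Ah'}=\frac{n^2}2\sum_{x\sim y}\theta_x(h_y-h_x)(h'_y-h'_x),\\
\tau=\tr(\hat K^{\top}\mc A\hat K\sigma^2),\qquad \tau_0=R_{00}\sum_x\gamma_x^2v_x^2 .
\end{gather*}
The coefficients in $\hat K$ are chosen so that (c) below holds.

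\begin{lemma}\label{l:res}
The following bounds hold.
\begin{enumerate}
\item[(a)] $\|Q\hat K\|+\|\mc A\hat K\|+\|\hat K\|_*\le C\kappa$.
\item[(b)] The matrices $B=\nabla_{n,i}\hat K$ satisfy
$\|B\|+\max_x\sum_y|B_{xy}|\le C\kappa$ and
$\sum_x(\sum_yB_{xy}^2)^2\le C\kappa^4r$.
\item[(c)] $\|\theta\gamma-\theta\Delta_nK-2\mc A\hat K\|_*\le C\kappa$.
\item[(d)] $|\tau-\tau_0|\le C\kappa r$.
\end{enumerate}
\end{lemma}

\subsection{The entropy estimate}
Put $\beta=\hat Kw$ and $W=E|\nabla_n(U-\beta)|^2$. The variable $Z_x$ is a
uniformly Lipschitz function of $U_x$, and this function does not depend on $x$.
By the Poincar\'e inequality on $\bb T_n^d$ and Lemma \ref{l:mom}(a),
\begin{equation}\label{J}
J\le CE|U^\circ|^2\le C(W+E|\beta|^2)\le C(W+H+r).
\end{equation}

\begin{proposition}\label{p:ent}
For regular $\mu$ we have $\sup_{t\ge0}H(t)+\int_0^\infty W\,dt\le C(H(0)+r)$.
\end{proposition}

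\begin{proof}
All errors will be bounded by a constant times
$\mc E=\kappa\sqrt{H+r}\,\sqrt{H+r+J}$.

\emph{Step 1: entropy production.} Since
$\partial_t\log\nu_v=\ip{\sigma^{-2}\partial_tv}w$, we have
\[
H'=E\mc L\log f-E\ip{\sigma^{-2}\partial_tv}w .
\]
Let $s_{xy}=(U_y-U_x)/N$, so that $N\rho_x(e^{s_{xy}}-1)=Z_y-Z_x$. The first
equality in \eqref{gen} and $N\Delta_n\theta=-\Delta_np$ give
\[
E\mc L\log f=-\mc D-E\ip{\Delta_np}Z,\qquad
\mc D=n^2N^2\sum_{x\sim y}\theta_xE[\rho_x(e^{s_{xy}}-1-s_{xy})].
\]
By \eqref{ibp} with $X=1$, $EZ_x=\sigma_x^{-2}Ew_x-p_xE[Z_xw_x]$. Also
$p\Delta_np=\theta\gamma+p\chi$. Therefore
\[
H'=-\mc D+E\ip Z{(\theta\gamma+p\chi)w}-E\ip{\sigma^{-2}\chi}w .
\]
Lemma \ref{l:pde} gives $|\chi|\le C\kappa\sqrt r$ and $\|p\chi\|_*\le C\kappa$.
By Lemma \ref{l:mom}(a,e),
\begin{equation}\label{st1}
H'\le-\mc D+E\ip Z{\theta\gamma w}+C\mc E .
\end{equation}

\emph{Step 2: the dissipation.} For $s$ in a fixed bounded interval and all
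$a\in\bb R$,
\begin{equation}\label{elem}
k(s):=e^s-1-s-a(e^s-1)+\tfrac12a^2\ge c(s-a)^2-C|a|^3 .
\end{equation}
For $|a|>1/2$ it is enough to take $C$ large. For $|a|\le1/2$, expand $k$ around
$s=a$, using $k(a)=O(|a|^3)$, $k'(a)=O(a^2)$ and $k''=(1-a)e^s\ge c$.

Apply \eqref{elem} with $s=s_{xy}$ and $a=(\beta_y-\beta_x)/N$. Setting
$\Gamma_x=\frac12n^2\theta_x\sum_{y:y\sim x}(\beta_y-\beta_x)^2$, we get
\[
\mc D\ge2E\ip Z{\mc A\beta}-E\ip\rho\Gamma+cW
-\frac C{nN}\sum_{x,i}E|(\nabla_{n,i}\beta)_x|^3 .
\]
By Lemmas \ref{l:mom}(c) and \ref{l:res}(b),
\begin{equation}\label{four}
E|\Gamma|^2\le C\sum_{x,i}E(\nabla_{n,i}\beta)_x^4\le C\kappa^4(H+r).
\end{equation}
By H\"older's inequality the cubic term is at most
$Cn^{(d-4)/4}\kappa^3(H+r)^{3/4}\le C\mc E$. Next, since
$\sum_x\Gamma_x=\ip\beta{\mc A\beta}$ and $\rho=1+Z/N$,
\[
\ip\rho\Gamma-\tau=\bar\rho\,\{\ip\beta{\mc A\beta}-\tau\}
+N^{-1}\tau\bar Z+N^{-1}\ip{Z^\circ}\Gamma .
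\]
Lemma \ref{l:res}(a) gives $\|\hat K^\top\mc A\hat K\|_*\le C\kappa^2$, and hence
$|\tau|\le C\kappa^2n^{d/2}\sqrt r$. The three terms on the right thus have
expectation at most $C\mc E$: the first by \eqref{bdd} and Lemma \ref{l:mom}(b),
the second by Lemma \ref{l:mom}(d), and the third by \eqref{four}. So
\begin{equation}\label{st2}
\mc D\ge2E\ip Z{\mc A\hat Kw}-\tau+cW-C\mc E .
\end{equation}

\emph{Step 3: the correction.} We have $K_{xx}=\gamma_xR_{00}$ and
$\partial_t(\sigma^2+w/N)=2v\partial_tv=-2\gamma v^2$. Hence
$\partial_t\Psi_K=\Psi_{\partial_tK}-\ip{\partial_tv}{Kw}+\tau_0$. Together with
\eqref{gen}, this yields
\[
\tfrac d{dt}E\Psi_K=E\ip Z{\theta\Delta_nKw}+\tau_0-E\ip\chi{Kw}+E\Psi_{\partial_tK}.
\]
As $\|\partial_tK\|_*\le C\kappa$, Lemma \ref{l:mom}(a) and \eqref{psiB} give
\begin{equation}\label{st3}
\tfrac d{dt}E\Psi_K\ge E\ip Z{\theta\Delta_nKw}+\tau_0-C\mc E .
\end{equation}

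\emph{Step 4: cancellation.} By \eqref{st1}, \eqref{st2} and \eqref{st3},
\[
\tfrac d{dt}(H-E\Psi_K)\le-cW+E\ip Z{(\theta\gamma-\theta\Delta_nK-2\mc A\hat K)w}
+(\tau-\tau_0)+C\mc E .
\]
By Lemmas \ref{l:res}(c,d) and \ref{l:mom}(e), the right side is at most
$-cW+C\mc E$. By \eqref{psiK}, the function $G=H-E\Psi_K+(C_1+1)r$ is comparable
to $H+r$. Using \eqref{J} and Young's inequality we arrive at
$G'+cW\le C\kappa G$. Since $\kappa$ is integrable on $[0,\infty)$, Gronwall's
lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We have $\nu_{v(0)}=\nu^n_0$, and $|u^n_t-v(t)|^2\le Cn^{d-4}\le Cr$ by Lemma
\ref{l:pde}. So Proposition \ref{p:ent} and \eqref{tri} prove the theorem for
regular $\mu$. After increasing $C$, Lemma \ref{l:red} extends it to all $\mu$.
\end{proof}

\section{Attractiveness and the initial law}\label{s:att}

In the basic coupling, two copies of the process use the same Poisson clock on
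each oriented edge. This coupling preserves the coordinatewise order and does not
increase $\sum_x|\eta_x-\eta'_x|$.

\begin{proof}[Proof of Lemma \ref{l:max}]
Coupled copies started from $\eta$ and $\eta+\delta_x$ are, at time $t$, of the
form $\eta(t)$ and $\eta(t)+\delta_y$ for a random site $y$. This proves the first
assertion. It also shows that the inequalities
\[
e^{-b/N}\Phi(\eta)\le\Phi(\eta+\delta_x)\le e^{-a/N}\Phi(\eta)
\quad\text{for all }\eta,x
\]
pass from $\Phi$ to $S(t)\Phi$. The matrix of jump rates is symmetric. So the
function $\eta\mapsto\mu S(t)(\eta)$ is obtained by applying $S(t)$ to the
function $\eta\mapsto\mu(\eta)$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:red}]
Let $\mc F(\mu)=H(\mu S(t)|\nu')-AH(\mu|\nu)$. Let $\mc P_L$ be the set of
positive laws with finite first moment such that $|D_x\log(\mu/\nu)|\le L$ for all
$x$. Take $\mu\in\mc P_L$ and put $\varphi=\log(\mu S(t)/\nu')$. Since
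$\mu\in\mc M(\epsilon/2-L,1/\epsilon+L)$, Lemma \ref{l:max} shows that
$|D_x\varphi|$ and $|D_xS(t)\varphi|$ are at most $L+1/\epsilon$. In particular
$\mc F(\mu)$ is finite. Moreover,
\[
\varphi\le-\log\nu'\le-\log\nu'(0)+\epsilon^{-1}\sum_x\xi_x ,
\]
and the last expression also bounds $S(t)\varphi$, because mass is conserved. As
$\nu(\eta)\le e^{-\epsilon\sum_x\xi_x/2}$ and $1/(A\epsilon)\le\epsilon/8$, the
measure $e^{S(t)\varphi/A}\nu$ can be normalized to a law $\mu'\in\mc P_{L'}$,
where $L'=(L+1/\epsilon)/A$. We use the entropy inequality twice, the second time
with $\int e^\varphi d\nu'=1$:
\[
\mc F(\mu)=\int S(t)\varphi\,d\mu-AH(\mu|\nu)
\le\int S(t)\varphi\,d\mu'-AH(\mu'|\nu)\le\mc F(\mu').
\]
The iterates of $L\mapsto L'$ converge to $1/(\epsilon(A-1))\le\epsilon/7$. After
finitely many steps we reach a law in $\mc P_{\epsilon/4}$, which is regular.
Hence $\mc F(\mu)\le A'$.

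Now let $\mu=g\nu$ be any law with $H(\mu|\nu)<\infty$, and let $\mu_k$ be
proportional to $\max\{1/k,\min\{g,k\}\}\nu$. Each $\mu_k$ lies in some $\mc P_L$.
By dominated convergence, $\mu_k\to\mu$ in total variation and
$H(\mu_k|\nu)\to H(\mu|\nu)$. Lower semicontinuity of the entropy gives the
inequality for $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rough}]
In this proof $C$ depends only on $\epsilon$. Let $u_0$ be the limit of $u_0^n$
and fix $\delta\in(0,1)$. Choose a smooth $\tilde u_0$ with values in
$[\epsilon,1/\epsilon]$ and $\|\tilde u_0-u_0\|_{L^1}<\delta$, and define
$\tilde u_t^n$ and $\tilde\nu_t^n$ from it by \eqref{ode}. For large $n$, the
$\ell^1$ contraction gives $|u_t^n-\tilde u_t^n|^2\le C\delta n^d$ for all $t$,
and \eqref{tri} gives $H(\mu^n|\tilde\nu^n_0)\le C\delta n^d$.

Let $\varphi=\log(\tilde\nu_0^nS(t)/\tilde\nu_t^n)$. By Lemma \ref{l:max},
$|D_xS(t)\varphi|\le1/\epsilon$. Relative entropy decreases under $S(t)$, so
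\eqref{conc} with $s=s_0\sqrt\delta$ gives
\[
H(\mu^nS(t)|\tilde\nu_t^n)=H(\mu^nS(t)|\tilde\nu_0^nS(t))+\int S(t)\varphi\,d\mu^n
\le H(\tilde\nu_0^nS(t)|\tilde\nu_t^n)+C\sqrt\delta\,n^d .
\]
By Theorem \ref{t:main}, the last entropy is $o(n^d)$ uniformly in $t$. Using
\eqref{tri} again,
$\limsup_nn^{-d}\sup_tH(\mu^nS(t)|\nu^n_t)\le C\sqrt\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lln}]
We have $\sup_t\|u_t^n-u(t)\|_{L^1}\to0$. For sampled smooth positive data this
follows from Lemma \ref{l:pde}, and the general case follows by approximation,
since both evolutions are $L^1$ contractions.

We may assume $|F|\le1$. Under the hypotheses of Theorem \ref{t:rough}, apply
\eqref{conc} to $\Phi=|\ip F{\xi-u^n_t}|$ and $h=u^n_t$. It bounds
$\int\Phi\,d(\mu^nS(t))$ by $Cn^{d/2}+s^{-1}o(n^d)+Csn^d$, uniformly in $t$. Let
$n\to\infty$ and then $s\to0$.

If $\mu^n=\nu_0^n$, let $\tilde u_0^n$ be the truncation of $u_0^n$ to
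$[\epsilon,1/\epsilon]$. Couple $\nu_{u_0^n}$ and $\nu_{\tilde u_0^n}$
monotonically at each site, and run the basic coupling. At all times the
expectation of $n^{-d}\sum_x|\xi_x-\tilde\xi_x|$ is at most
$\|u_0^n-\tilde u_0^n\|_{L^1}$, which vanishes as $n\to\infty$ and then
$\epsilon\to0$. The first case applies to the truncated data, and the $L^1$
contraction for \eqref{fde} concludes the proof.
\end{proof}

\section{Concentration and moment inequalities}\label{s:conc}

\begin{proof}[Proof of Lemma \ref{l:conc}]
Reveal the coordinates one at a time under $\nu_h$. The increment of the Doob
martingale of $\Phi$ at $x$ is bounded in absolute value by $L_x(\xi_x+h_x)$, and
$\nu_h(\xi_x\ge z)\le e^{-\epsilon z/2}$. Hence
$\log\int e^{s(\Phi-\int\Phi d\nu_h)}d\nu_h\le Cs^2\sum_xL_x^2$ for small $s$, and
\eqref{conc} follows from the entropy inequality.

For \eqref{tri}, write $H(\mu|\nu_{h'})=H(\mu|\nu_h)+\int\Phi\,d\mu$ with
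$\Phi=\log(\nu_h/\nu_{h'})$. This function is affine, and
$|D_x\Phi|\le\min\{1/\epsilon,\epsilon^{-2}|h_x-h_x'|\}$. Also
$\int\Phi\,d\nu_{h'}\le0$, so that
$\int\Phi\,d\nu_h\le\ip{D\Phi}{h-h'}\le C|h-h'|^2$. Now use \eqref{conc} with
$s=s_0$.
\end{proof}

We turn to Lemma \ref{l:mom}. Under a regular measure, consider the conditional
law of $\eta_x$ given any set of other coordinates. The ratios of its consecutive
weights are at most $e^{-\epsilon/(4N)}$. Therefore
\begin{equation}\label{cm}
E[\xi_x^k\mid\eta_y,\ y\in\Lambda]\le C_k\qquad\text{whenever }x\notin\Lambda .
\end{equation}
Order the sites lexicographically, and let $\mc F_x$ be generated by the $\eta_y$
with $y<x$. Define
\[
m_x=E[w_x|\mc F_x],\qquad \zeta_x=w_x-m_x,\qquad
\omega_x=E[\zeta_x^2|\mc F_x]-\sigma_x^2 .
\]
The $\zeta_x$ are martingale differences with bounded conditional moments. We
claim that
\begin{equation}\label{m}
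|m_x|\le C,\qquad E|m|^2+E|\omega|^2\le CH .
\end{equation}
The first bound follows from \eqref{cm}. For laws $\pi,\pi'$ on the integers, the
Cauchy--Schwarz inequality and $\sum(\sqrt\pi-\sqrt{\pi'})^2\le H(\pi|\pi')$ give
\begin{equation}\label{hel}
\Big(\int g\,d\pi-\int g\,d\pi'\Big)^2\le2H(\pi|\pi')\int g^2\,d(\pi+\pi').
\end{equation}
Take $g=w_x$ and $g=w_x^2$, with $\pi$ the conditional law of $\eta_x$ given
$\mc F_x$ and $\pi'$ the marginal of $\nu_v$. Then
$m_x^2+\omega_x^2\le CH(\pi|\pi')$. By the chain rule the expectations of these
conditional entropies add up to $H$, which proves \eqref{m}.

\begin{proof}[Proof of Lemma \ref{l:mom}]
Write $w=m+\zeta$. Part (a) follows from \eqref{m} and
$E|B\zeta|^2\le C\|B\|^2_\HS$.

In (b), the terms containing $m$ contribute at most
$C\|B\|H+C\|B\|_\HS\sqrt H$. The remaining expression
$\ip\zeta{B\zeta}-\tr(B\sigma^2)$ equals
\[
\sum_xB_{xx}\omega_x+\sum_x\Big\{B_{xx}\big(\zeta_x^2-E[\zeta_x^2|\mc F_x]\big)
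+\zeta_x\sum_{y<x}(B_{xy}+B_{yx})\zeta_y\Big\}.
\]
The first sum has $L^1$ norm at most $C\|B\|_\HS\sqrt H$. The second is a sum of
martingale differences, with second moment at most $C\|B\|_\HS^2$.

For (c), use $\sum_x(Bm)_x^4\le\|Bm\|_\infty^2|Bm|^2$ together with \eqref{m}, and
Burkholder's inequality in the form
\begin{equation}\label{burk}
E(B\zeta)_x^4\le CE\Big(\sum_yB_{xy}^2\zeta_y^2\Big)^2\le C\Big(\sum_yB_{xy}^2\Big)^2 .
\end{equation}

For (d) and (e), let $X=1$, or $X=\ip aw$ with $|a|\le1$. Sum \eqref{ibp} over
$x$ and use $\hat\xi=w+1/p$:
\[
\Big(\sum_x\frac1{p_x}\Big)E[\bar ZX]=E[X\ip{1/v}w]-E\ip{\rho\hat\xi}{DX}
-E[X\bar Z\ip1w]-E[X\ip{Z^\circ}{\hat\xi}].
\]
By (a) and \eqref{bdd}, each of the first three terms on the right is at most
$Cn^{d/2}\sqrt{1+EX^2}\sqrt{1+H}$ in absolute value. The function
$X-(D_xX)w_x$ does not depend on $\eta_x$, so \eqref{cm} gives
$E[X^2\hat\xi_x^2]\le C(1+EX^2)$. Thus the last term is at most
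$Cn^{d/2}\sqrt{1+EX^2}\sqrt J$. We conclude that
\begin{equation}\label{zero}
n^{d/2}|E[\bar ZX]|\le C\sqrt{1+EX^2}\,\sqrt{1+H+J}.
\end{equation}
The case $X=1$ is (d). For (e), write
$\ip Z{Bw}=\ip{Z^\circ}{Bw}+\bar Z\ip{B^\top1}w$. The first term is bounded by
Cauchy--Schwarz and (a). The second is bounded by \eqref{zero}, because
$|B^\top1|\le n^{d/2}\|B\|$ and $E\ip aw^2\le C(1+H)$ for $|a|\le1$.
\end{proof}

\section{Discrete approximations and resolvent estimates}\label{s:disc}

\begin{proof}[Proof of Lemma \ref{l:pde}]
The maximum principle gives $\epsilon\le v\le1/\epsilon$. On this interval
$\phi_N'$ is bounded below and its derivatives are bounded, uniformly in $N\ge1$.
The H\"older and Schauder estimates for uniformly parabolic equations
\cite[Chapters III--V]{LSU}, applied on unit time intervals, give a global
solution that is bounded in $C^{4,1/2}(\bb T^d)$ uniformly in $t$ and $N$. The
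energy identity and the Poincar\'e inequality show that $v(t)-\int u_0$ decays
exponentially in $L^2$. By interpolation it decays exponentially in $C^4$. The
first line of estimates now follows from
\[
\gamma=\Delta p/v,\qquad \partial_tp=p^2\Delta p,\qquad \chi=(\Delta_n-\Delta)p .
\]
Next let $p^n=(u^n_t+1/N)^{-1}$. The difference $q=p^n-p$ vanishes at $t=0$ and
solves
\[
\partial_tq=(p^n)^2\Delta_nq+(p^n+p)(\Delta_np)\,q+p^2\chi .
\]
Since $\|\Delta_np\|_\infty\le C\kappa$, the maximum principle and Gronwall's lemma
give $\|q\|_\infty\le Cn^{-2}$ for all times. Similarly, $q=p-1/u$ is $O(1/N)$ at
$t=0$ and solves $\partial_tq=u^{-2}\Delta q+(p+1/u)(\Delta p)q$, so it remains
$O(1/N)$.
\end{proof}

Let $a,b\in C^2(\bb T^d)$. The commutator $[Q,a]=Qa-aQ$ is antisymmetric, and
\[
([Q,a]h)_x=-(\Delta_na)_xh_x-n^2\sum_{y:y\sim x}(a_y-a_x)(h_y-h_x).
\]
The double commutator $[[Q,a],b]$ has entries
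$-n^2(a_y-a_x)(b_y-b_x)\mathbf 1(x\sim y)$. Consequently
\begin{equation}\label{comm}
\|[Q,a]R^{1/2}\|=\|R^{1/2}[Q,a]\|\le C\|a\|_{C^2},\qquad
\|[[Q,a],b]\|\le C\|a\|_{C^1}\|b\|_{C^1}.
\end{equation}
We also record the identities
\begin{equation}\label{AQ}
aR-Ra=R[Q,a]R,\qquad 2\mc A=\theta Q+Q\theta+\vartheta ,
\end{equation}
where $\vartheta$ is multiplication by the bounded function
$(\Delta_n\theta)-2\lambda\theta$.

\begin{proof}[Proof of Lemma \ref{l:res}]
The matrix $\hat K$ is a sum of three terms $a_jRb_j$ with
$\|a_j\|_{C^2}\|b_j\|_{C^2}\le C\kappa$ and $\sum_ja_jb_j=\gamma$. Put
$T_a=[Q,a]R$, so that $QaR=a+T_a$.

(a) By \eqref{comm}, $\|QaR\|\le C\|a\|_{C^2}$. This gives $\|Q\hat K\|\le C\kappa$
and, by \eqref{AQ}, $\|\mc AR\|\le C$. Now write $\hat K=R(Q\hat K)$ and use
\eqref{R}.

(b) The bound on $\|B\|$ follows from (a). By the discrete Leibniz rule, it is
enough to estimate the rows of $R$ and of $\nabla_{n,i}R$. By translation
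invariance, the squared Euclidean norm of each such row is at most
$\ip{R\delta_0}{QR\delta_0}=R_{00}$, and $n^dR_{00}^2\le Cr$. For the $\ell^1$
norms, write $R=\int_0^\infty e^{-\lambda s}e^{s\Delta_n}ds$. The kernel of
$e^{s\Delta_n}$ on $\bb Z$ is unimodal, with maximum at most $C/(n\sqrt s)$.
Taking products and periodizing, we find that the rows of
$\nabla_{n,i}e^{s\Delta_n}$ have $\ell^1$ norm at most $C/\sqrt s$. It remains to
integrate in $s$.

(c) Write $\equiv$ for equality up to a matrix whose norm $\|\cdot\|_*$ is at most
$C\|a\|_{C^2}\|b\|_{C^2}$. We have
\begin{align*}
T_{ab}-aT_b-bT_a&=[[Q,a],b]R,\\
T_ab-bT_a&=\big([[Q,a],b]-[Q,a]R[Q,b]\big)R .
\end{align*}
By \eqref{comm} and \eqref{R}, both right sides are $\equiv0$. Hence \eqref{AQ}
gives
\[
2\mc A\,aRb\equiv2\theta ab+\theta T_ab+T_{\theta a}b
\equiv2\theta ab+2\theta bT_a+abT_\theta .
\]
Apply this to the three terms of $\hat K$. Up to an error $O(\kappa)$ in
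$\|\cdot\|_*$, the matrix $2\mc A\hat K$ equals
\[
2\theta\gamma+\tfrac12\theta T_\gamma+\big(\tfrac54+\tfrac14-\tfrac32\big)\gamma T_\theta
=2\theta\gamma+\tfrac12\theta T_\gamma=\theta\gamma+\theta QK .
\]
Finally, $\theta QK=-\theta\Delta_nK+\lambda\theta K$ and $\|K\|_*\le C\kappa$.

(d) Let $a,b,g\in C^2(\bb T^d)$. The matrix $RgR$ is symmetric, so in
$\tr(RgR\,aQb)$ we may replace $aQb$ by its symmetric part, which is
$\frac12(abQ+Qab)-\frac12[[Q,a],b]$. It follows that
\[
\Big|\tr(RgR\,aQb)-R_{00}\sum_xg_xa_xb_x\Big|
\le C\|g\|_\infty\|a\|_{C^1}\|b\|_{C^1}\|R\|_\HS^2 .
\]
Expand $\tau$ using \eqref{AQ} and $\hat K=\sum_ja_jRb_j$. The term containing
$\vartheta$ is at most $C\|\hat K\|_\HS^2\le C\kappa^2r$. Every other term has the
form just considered, with $g=\sigma^2b_ib_j$ and $ab=\theta a_ia_j$. Therefore
$\tau=R_{00}\sum_x\sigma_x^2\theta_x\gamma_x^2+O(\kappa^2r)$. Since
$\sigma^2\theta=v^2$, this proves (d).
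\end{proof}

\section{The lower bound}\label{s:low}

We prove Theorem \ref{t:lower}, using the notation of Sections \ref{s:ent} and
\ref{s:conc} with $\mu=\nu_0^n$. By Proposition \ref{p:ent},
\begin{equation}\label{apr}
H\le Cr,\qquad\int_0^\infty W\,dt\le Cr .
\end{equation}
The infimum $I=I_n(t)$ is attained at the product $\pi$ of the marginals of
$\mu S(t)$. Applying \eqref{hel} with these marginals as reference, we get
\begin{equation}\label{mI}
E|m-Em|^2\le CI .
\end{equation}

\subsection*{Dimensions $d\le3$}
Fix $t>0$ and let $X=n^{-d/2}\sum_x(\xi_x-u_0(x/n))$. Mass is conserved, so under
$\mu S(t)$ the variable $X$ converges in law to a centered Gaussian of variance
$\int u_0^2$. Under $\pi$ it is a centered normalized sum of independent variables
with bounded moments. The variance of $\xi_x$ is
$\sigma_x^2+E\omega_x+\operatorname{Var}(m_x)$. By \eqref{m}, \eqref{apr} and Lemma
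\ref{l:pde}, the limit of $X$ under $\pi$ is therefore Gaussian with variance
$\int u(t)^2$. Since $\frac d{dt}\int u^2=-2\int u^{-2}|\nabla u|^2$ and $u_0$ is
not constant, the two variances differ. Relative entropy decreases under the map
$X$ and is weakly lower semicontinuous, so $\liminf_nI_n(t)>0$. Fatou's lemma
gives the result.

\subsection*{Dimensions $d\ge4$}
Now $r\to\infty$, $r=o(n^d)$ and $R_{00}\to0$. We work at a fixed time, and all
$o(\cdot)$ terms are uniform in time. We shall use that
\begin{equation}\label{small}
\|B\|_*\le C\quad\Longrightarrow\quad\|R^{1/2}B\|_\HS^2=o(r).
\end{equation}
Indeed, the number of eigenvalues of $Q$ below a level $L$ is bounded
independently of $n$, so $\|R^{1/2}B\|^2_\HS\le C_L+Cr/L$.

\emph{Step 1: a test vector.} Let $\Sigma=\{z:1\le z_1\le n/2\}$. On $\Sigma$, let
$b_z$ be $R_{z0}$ minus its average over $\Sigma$, and put $b_z=0$ elsewhere. Then
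\begin{equation}\label{b}
\sum_zb_z=0,\quad\sum_z|b_z|\le2,\quad\sum_zb_zR_{z0}=|b|^2,\quad
cr\le n^d|b|^2\le Cr
\end{equation}
for large $n$. Only the lower bound on $|b|$ needs an argument. The entries of $R$
are nonnegative, and the equation $(QR)_{e_10}=0$ gives $R_{00}\le CR_{e_10}$. By
the symmetries of the lattice and \eqref{R},
\[
\sum_{z\in\Sigma}R_{z0}^2\ge\frac1{2d}\sum_{z\ne0}R_{z0}^2\ge crn^{-d}.
\]
Subtracting the average lowers the left side by at most $1/|\Sigma|\le Cn^{-d}$.

After a translation, which may depend on $t$, we can assume that the slab
$\Lambda=\{y:0\le y_1<n/2\}$ carries at least half of $\sum_y\gamma_y^2$. Put
\[
B_{xy}=b_{x-y}\gamma_y\mathbf 1(y\in\Lambda),\qquad Y=B\zeta,\qquad
V=p\hat\xi Y=Y+pmY+p\zeta Y .
\]
If $B_{xy}\neq0$, then $y<x$. So $Y_x$ is centered and $\mc F_x$-measurable. By
\eqref{b} and \eqref{burk}, $\sum_xY_x=0$, $\|B\|_*\le C$ and
$EY_x^4\le Cr^2n^{-2d}$. By \eqref{cm}, $E|V|^2\le CE|Y|^2\le Cr$. Formula
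\eqref{ibp} with $X=Y_x$, followed by \eqref{mI}, gives
\begin{equation}\label{up}
E\ip ZV=\sum_x\sigma_x^{-2}E[(m_x-Em_x)Y_x]\le C\sqrt{rI}.
\end{equation}
By \eqref{m} and \eqref{apr},
\begin{equation}\label{mY}
E|mY|^2\le\Big(\sum_xEm_x^4\Big)^{1/2}\Big(\sum_xEY_x^4\Big)^{1/2}
\le Cr^{3/2}n^{-d/2}=o(r).
\end{equation}
The $\zeta_xY_x$ are orthogonal, so $E|R^{1/2}(p\zeta Y)|^2\le CR_{00}r=o(r)$.
Also $E|R^{1/2}Y|^2=o(r)$ by \eqref{small}. Hence
\begin{equation}\label{RV}
E|R^{1/2}V|^2=o(r).
\end{equation}

\emph{Step 2: replacing $Z$ by $\hat K\zeta$.} Decompose
\[
Z=\bar Z+(Z-U)^\circ+\Theta+\hat K\zeta,\qquad \Theta=U^\circ-\beta+\hat Km .
\]
Since $\bar Z$ is bounded and $\sum_xY_x=0$,
\[
\Big|E\Big[\bar Z\sum_xV_x\Big]\Big|
\le CE\big\{|\ip{m-Em}{pY}|+|\ip{B^\top(pEm)}\zeta|+|\ip\zeta{pY}|\big\}
\le C\sqrt{rI}+C\sqrt r .
\]
The difference $Z_x-U_x$ is a $(C/N)$-Lipschitz function of $U_x$. So \eqref{J}
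gives $E|(Z-U)^\circ|^2\le CN^{-2}(W+r)$. By \eqref{J}, \eqref{m} and Lemma
\ref{l:res}(a), $E|Q^{1/2}\Theta|^2\le C(W+r)$. Using $N\to\infty$ and \eqref{RV},
we obtain
\begin{equation}\label{repl}
|E\ip{Z-\hat K\zeta}V|\le C\sqrt{rI}+o(1)(W+r).
\end{equation}

\emph{Step 3: the main term.} By the martingale property,
\[
E\ip{\hat K\zeta}V=\sum_{x,y}\hat K_{xy}B_{xy}E\zeta_y^2
+E\ip{\hat K\zeta}{pmY}+\sum_x\hat K_{xx}p_xE[\omega_xY_x].
\]
The second term is $o(r)$ by \eqref{mY}. The third is $O(R_{00}r)=o(r)$ by
\eqref{m}. Moreover,
\[
\hat K-R\gamma=\tfrac14(\gamma R-R\gamma)-\tfrac12(\theta R-R\theta)\gamma\theta^{-1}
\]
has Hilbert--Schmidt norm $o(\sqrt r)$, by \eqref{AQ}, \eqref{comm} and
\eqref{small}. We may thus replace $\hat K$ by $R\gamma$ in the first term. As
$E\zeta_y^2=\sigma_y^2+E\omega_y$ and $\sum_yE|\omega_y|=o(n^d)$, \eqref{b} gives
\[
E\ip{\hat K\zeta}V=|b|^2\sum_{y\in\Lambda}\gamma_y^2E\zeta_y^2+o(r)
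\ge cr\,n^{-d}|\gamma|^2-o(r).
\]
Comparing with \eqref{up} and \eqref{repl}, we find
\[
cr\,n^{-d}|\gamma(t)|^2\le C\sqrt{rI_n(t)}+o(1)(W(t)+r).
\]
As $N\to\infty$, $\gamma(0,\cdot)$ converges uniformly to
$u_0^{-1}\Delta(1/u_0)$, which is not identically zero. Since
$\|\partial_t\gamma\|_\infty\le C$, we have
$\liminf_n\int_0^Tn^{-d}|\gamma(t)|^2dt>0$. Integrating over $[0,T]$ and using
\eqref{apr}, we get $\liminf_nr^{-1/2}\int_0^T\sqrt{I_n(t)}\,dt>0$. The
Cauchy--Schwarz inequality finishes the proof of Theorem \ref{t:lower}. \qed

\section{Comments and generalizations}

By \eqref{tri} and Lemma \ref{l:pde}, one may replace $\nu_t^n$ in Theorem
\ref{t:main} by $\nu_{u(t)}$, with $u$ the solution of \eqref{fde}, at the cost of
adding $n^d/N^2$ to $r_d(n)$. For $N=n^\alpha$ with $\alpha\ge\min(d/2,2)$ this
does not change the order of the bound.

Our entropy estimates need a profile bounded away from zero and infinity. Without
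these bounds we have proved only the law of large numbers. We have also not
treated the other exponents $m<1$ proposed in \cite{HJV}. The correction can be
taken quadratic here because the weight $\hat\xi_x$ in \eqref{ibp} is affine. For
rates such as $g(k)=k^m$, $0<m<1$, this feature is lost and our argument does not
apply as it stands.

\end{document}
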